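# Random tilings and the eutectic point of a triangular lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice gas with repulsive first-, second- and third-neighbor couplings on the triangular lattice at coverages $\frac14\le\Theta\le\frac13$. Near $\varphi_2=2\varphi_3$ its low-energy configurations are the square-triangle tilings. In the low-temperature scaling limit about this ratio we prove the existence of three coexistence regions and of a eutectic point. At that point the $p(2\times2)$ crystal, the $(\sqrt3\times\sqrt3)$ crystal and a random tiling phase of intermediate coverage are in equilibrium. At positive temperature we prove that the coexistence of the two crystals ends asymptotically at the eutectic temperature, and that an arbitrarily weak attractive tail yields an exact triple point. Under one further hypothesis, the Bethe ansatz locates the eutectic point in closed form.

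PACS 0550 - Lattice theory and statistics; Ising problems
PACS 6470 - Phase equilibria, phase transitions, and critical points

&nbsp;

When two commensurate structures compete in an adsorbed layer, their mixture may melt at a lower temperature than either structure alone. Simulations of lattice gases reproduce such eutectic behavior, but it is difficult to derive from a Hamiltonian. The melt is denser than one of the crystals and is stabilized by entropy, so that neither a low-density expansion nor an expansion about periodic ground states describes it.

A well-studied example is S/Ru(0001). Sandhoff, Pfnür and Everts [1] simulated it with first- and second-neighbor repulsion on lattices of up to $60\times60$ sites. They found two regions, I and II, in which the $p(2\times2)$ and the $(\sqrt3\times\sqrt3)$ crystal respectively coexist with the melt. Below a eutectic point they found a region III in which the two crystals coexist. They could follow its boundaries only for $0.27\lesssim\Theta\lesssim0.31$. Almarza et al. [2] later treated the limit of first-neighbor exclusion by simulation and by an approximate density functional. We know of no proof of a eutectic point in a lattice gas of this kind.

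Here we show that one additional repulsive coupling makes the problem accessible to proof. The results are statements (A)–(E) below. Statement (A) covers the model of Ref. [1] itself. Statement (C) establishes regions I, II and III and the eutectic point in a scaling limit of the extended model. Statements (D) and (E) concern strictly positive temperatures.

Let $c_x=0,1$ be the occupation numbers on the triangular lattice $\mathbb T$ of unit spacing, and let $k_B=1$. On a torus of $V$ sites with $N$ particles the Hamiltonian is

$$\mathcal H=\varphi_1N_1+\varphi_2N_2+\varphi_3N_3, \tag{1}$$

where $N_1,N_2,N_3$ count the occupied pairs at distances $1,\sqrt3,2$. We write

$$\epsilon=\varphi_2-2\varphi_3,\qquad \Delta=\varphi_1-5\varphi_2+4\varphi_3,\qquad \mu_0=12\varphi_2-9\varphi_3,$$

and assume $\epsilon>0$, $\Delta>0$ and $\varphi_3\ge0$. For $\varphi_3=0$ this is the range $0<\varphi_2/\varphi_1<\frac15$, which contains the value $0.123$ used in Ref. [1]. Ground states of (1) were studied by Kaburagi and Kanamori [3]. The following identity is in the spirit of their geometrical inequalities, and we claim no priority for the ground states.

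Let $N_R$ be the number of particles on an elementary rhombus $R$ of four sites, and let $m_x$ be the number of occupied nearest neighbors of $x$. There are $3V$ rhombi. A site lies in twelve of them, a first-neighbor pair in five and a second-neighbor pair in one. Pairs at distances $1,\sqrt3,2$ have $2,2,1$ common neighbors, and $\sum_x(1-c_x)m_x=6N-2N_1$. Hence

$$A:=\sum_R\tfrac12(N_R-1)(N_R-2)=5N_1+N_2-12N+3V,$$

$$B:=\sum_x\Big[\tfrac12m_x(m_x-1)-(1-c_x)(2m_x-3)\Big]=6N_1+2N_2+N_3-15N+3V,$$

and therefore

$$\mathcal H-\mu N=\epsilon A+\varphi_3B+\Delta N_1-(\mu-\mu_0)N-3(\epsilon+\varphi_3)V. \tag{2}$$

At an empty site the summand of $B$ equals $\frac12(m_x-2)(m_x-3)$, so all summands of $A$ and $B$ are non-negative. We call $x$ a *defect* if it is empty with $m_x\ne2,3$, or occupied with $m_x\ge1$. The quantity $\varphi_3B+\Delta N_1$ vanishes if there are no defects, and is at least $J=\min(\varphi_3,\Delta/2)$ times their number.

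Configurations without defects are tilings. To see this, note that the occupied neighbors of an empty site $x$ are then mutually non-adjacent. Either there are three of them, forming a *small triangle* of side $\sqrt3$, or two opposite ones, or two at an angle of $120^\circ$. In the last case $x$ has three consecutive empty neighbors. The middle one, $y$, also has three consecutive empty neighbors and is thus of the same kind as $x$. So $xy$ is the short diagonal of an empty rhombus, and the four particles adjacent to $x$ and $y$ span a $\sqrt3\times2$ *rectangle*. Every empty rhombus arises in this way.

Two particles at distance $\sqrt3$ (a *short edge*) have an empty common neighbor on each side. It supplies a small triangle or a rectangle on that side. For two particles at distance 2 (a *long edge*), consider on either side the apex of the equilateral triangle erected on them. If the apex is occupied, we obtain a *large triangle*. Otherwise the apex and the midpoints of the three sides form an empty rhombus, and we obtain a rectangle.

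The circumscribed disc of each tile contains no particles besides its vertices, so the tiles are Delaunay cells and cannot overlap. Since every edge has a tile on both sides, the tiles cover any defect-free box up to a boundary layer of bounded width. Conversely, the vertices of an edge-to-edge tiling by these tiles form a configuration without defects, and $A$ counts its rectangles.

Stretching the short edges to length 2 turns these tilings into square-triangle tilings. The latter were used as a model of melting by Collins and Kawamura [4] and are a standard model of dodecagonal quasicrystals [5–7].

The three tiles have the areas of $\frac32$, $2$ and $4$ sites and carry $\frac12$, $\frac12$ and $1$ particles. If $\rho_s,\rho_l,r$ are the numbers of small triangles, large triangles and rectangles per site, then

$$\Theta-\tfrac14=\tfrac18\rho_s,\qquad \tfrac13-\Theta=\tfrac16\rho_l+\tfrac13r. \tag{3}$$

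Small and large triangles cannot share an edge. The only tilings without rectangles are therefore the four $p(2\times2)$ and the three $(\sqrt3\times\sqrt3)$ crystals. This already determines the low-temperature part of region III.

> **(A)** For all sufficiently small $T$ there is a chemical potential $\mu_0+O(e^{-{\rm const}/T})$ at which four $p(2\times2)$ and three $(\sqrt3\times\sqrt3)$ Gibbs states coexist. Their coverages differ from $\frac14$ and $\frac13$ by $O(e^{-{\rm const}/T})$.

Indeed, an empty site with $m_x\le1$ belongs to an empty rhombus. A box in which all terms of $A$ and $N_1$ vanish thus contains neither defects nor rectangles, and is crystalline away from its boundary. By (2), the Peierls condition holds at $\mu=\mu_0$ with exactly seven ground states, also when $\varphi_3=0$. Since $\mu$ splits the two kinds of crystal, (A) is a standard consequence of Pirogov–Sinai theory [8,9].

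To reach the eutectic point we fix $\varphi_3>0$ and $\Delta>0$ from now on, and let $\epsilon$ be of the order of $T$. Put

$$\kappa=\epsilon/T,\qquad h=(\mu-\mu_0)/T .$$

For a translation-invariant state $\nu$, let $s$ be the entropy per site. Let $\Theta$, $r$ and $w$ be the mean values per site of $N$, $A$ and $\varphi_3B+\Delta N_1$. By the variational principle [10], the invariant Gibbs states are the maximizers of

$$s-\kappa r+h\Theta-w/T .$$

We denote the maximum by $p_T(\kappa,h)$. Recall that $s$ is affine and upper semicontinuous, that $0\le s\le\ln2$, and that the ergodic components of a maximizer are maximizers. As $T\to0$, a maximizer has $w=O(T)$. Semicontinuity then gives

$$p_T(\kappa,h)\ \longrightarrow\ p_0(\kappa,h)=\max_{w(\nu)=0}\,(s-\kappa r+h\Theta), \tag{4}$$

and every limit of invariant Gibbs states is a maximizer in (4). This remains true if $\kappa$ and $h$ merely converge, or if pair interactions of total strength $o(T)$ are added.

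The limit (4) is our scaling limit, and we call its ergodic maximizers *phases*. Each kind of crystal, averaged over its translates, counts as one ergodic state.

The phase diagram of (4) is governed by the fact that sparse rectangles carry very little entropy per rectangle. Villain [11] argued similarly for honeycomb networks of domain walls. We need a form that is uniform in the size of the system.

Let $Q$ be a rhombic box of $W\times W$ sites, and let $\lambda Q$ be the concentric box $\lambda$ times as large. Call a pattern on $Q$ *$n'$-admissible* if it extends to $\lambda Q$ without defects and with at most $n'$ empty rhombi.

> **(B)** There are constants $\lambda$ and $b>0$ such that, for large $W$ and $n'<bW$, only the seven crystal patterns are $n'$-admissible. For every $\zeta>0$ there is an $\alpha>0$ such that, for large $W$ and $n'\le\alpha W^2$, at most $7e^{\zeta n'}$ patterns are $n'$-admissible.

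The proof uses a line representation of the kind employed in Ref. [6]. Let $e_1,e_2,e_3$ be the lattice directions. An edge has type $j$ if it is long and parallel to $e_j$, or short and perpendicular to $e_j$. A triangle has one edge of each type, while all edges of a rectangle have the same type.

In every tile with two short edges of type different from $j$, join the midpoints of these edges. The segments link up to form *short $j$-paths*. Long edges give *long $j$-paths* in the same way. A short $j$-path always advances within $30^\circ$ of the normal to $e_j$, and a long $j$-path within $30^\circ$ of $e_j$. This has two consequences.

First, a short and a long $j$-path are graphs of slope at most $1/\sqrt3$ over perpendicular axes. If both pass through a box, they cross within a distance proportional to its size. The crossing lies in a rectangle, and for given $j$ a rectangle contains at most one crossing.

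Second, two short paths with different $j$, say $j=1,2$, share at most two triangles. In a shared triangle both pass through the midpoint of the edge of type 3. Measured from $e_3$, the directions of one path lie in $[0^\circ,60^\circ]$ and those of the other in $[-60^\circ,0^\circ]$. Between two common points both must therefore run parallel to $e_3$, that is, through rectangles only. Shared triangles can occur only at the two ends of this common stretch. The same argument applies to long paths.

Choose $\tilde Q=\lambda_1Q$ so large that a path stays in $\tilde Q$ between any two of its tiles that meet $Q$. Then choose $\lambda$ so large that short and long $j$-paths meeting $\tilde Q$ cross well inside $\lambda Q$. Paths are understood as connected pieces within $\lambda Q$. If $u_j$ short and $v_j$ long $j$-paths meet $\tilde Q$, the first observation gives

$$u_jv_j\le n'. \tag{5}$$

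This is a local inequality akin to the known quadratic constraint on the tile densities [12].

Now let $n'\le\alpha W^2$ with $\alpha$ small, and let $C$ denote absolute constants. Triangles of one size cover at least a third of $Q$. Suppose they are the large ones; in the other case exchange "short" and "long". Each large triangle lies on a long $j$-path for every $j$, and a path visits at most $CW$ tiles of $\tilde Q$. Hence $v_j\ge W/C$, and (5) gives

$$u_j\le Cn'/W\qquad(j=1,2,3).$$

If $n'<W/C$, there are no short paths and the pattern is crystalline. This is the first claim of (B).

For the second claim, describe each short path from its first to its last tile meeting $Q$. It suffices to give the initial edge, the direction, and a word of length at most $CW$ in the letters "triangle" and "rectangle". Every triangle on the path lies also on a short path with another $j$. By the second observation, the word thus contains at most $2\max_ju_j\le C\alpha W$ triangles.

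With $S(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$, there are at most $\exp[CW S(C\alpha)+C\ln W]$ choices per path. The short paths determine all small triangles and rectangles that meet $Q$. The large triangles then fill the rest of $Q$ in a unique way, starting from the long edges of the rectangles. The number of non-crystalline patterns is therefore at most

$$2\exp\Big[Cn'\big(S(C\alpha)+W^{-1}\ln W\big)\Big].$$

Taking $\alpha$ small and $W$ large proves (B).

Consider now an ergodic tiling state with $\lambda^2r<\alpha$. By the ergodic theorem, the pattern on $Q$ is $n'$-admissible with $n'=(\lambda^2r+o(1))W^2$, with probability tending to one. Hence $s\le\zeta\lambda^2r$. As $\zeta$ is arbitrary, for each $\kappa>0$ there is an $r_0(\kappa)>0$ such that ergodic tiling states obey

$$s\ge\kappa r>0\quad\Longrightarrow\quad r\ge r_0(\kappa). \tag{6}$$

A strip of rectangles joined along short edges runs straight until it meets a small triangle. The tiling of a box is thus determined by its boundary layer and its small triangles. Each of these has two possible orientations, so $s\le S(\rho_s)+\rho_s\ln2$. Together with (3) and (6), this shows that for some $a=a(\kappa)>0$ the states in (6) satisfy

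$$s\ge\kappa r_0\ge a,\qquad \tfrac14+a\le\Theta\le\tfrac13-a. \tag{7}$$

The same constants serve for all larger $\kappa$.

A phase must do at least as well in (4) as both crystals. Since $\frac14\le\Theta\le\frac13$,

$$s-\kappa r\ \ge\ \max\big\{h(\tfrac14-\Theta),\,h(\tfrac13-\Theta)\big\}\ \ge\ 0 .$$

Every phase is therefore either a crystal or a state obeying (6) and (7). We call the latter a *random tiling phase*.

The relevant constant is the maximal entropy per rectangle,

$$\kappa_E=\sup\{\,s/r:\ \nu\text{ an ergodic tiling state with }r>0\,\}. \tag{8}$$

It is finite by (6). By ergodic decomposition, $s\le\kappa_Er$ holds for all invariant tiling states.

To see that $\kappa_E>0$, take the equiangular dodecagon with sides alternately $\sqrt3$ and $2$. It can be filled by a central hexagon of six small triangles, surrounded by six rectangles and six large triangles. It can also be filled with the roles of small and large exchanged. Glue such dodecagons along their short sides into a periodic array, the gaps being large triangles. Independent choices of the fillings give $\kappa_E\ge\frac16\ln2$.

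> **(C)** In the scaling limit (4), with $\kappa>0$, the following holds.
>
> 1. For $\kappa>\kappa_E$ the only phases are the two crystals, and they coexist at $h=0$ (region III).
> 2. For $\kappa<\kappa_E$ there are $h_-<0<h_+$ such that the only phase is $p(2\times2)$ for $h<h_-$ and $(\sqrt3\times\sqrt3)$ for $h>h_+$. Between $h_-$ and $h_+$ there are only random tiling phases. At $h_-$ and at $h_+$ the respective crystal coexists with a random tiling phase, and the coverage jumps by at least $a$ (regions I and II).
> 3. As $\kappa\uparrow\kappa_E$, both $h_\pm\to0$. At $\kappa=\kappa_E$ and $h=0$ the two crystals coexist with a random tiling phase, whose coverage lies strictly between theirs (eutectic point).

Part 1 holds because $s\ge\kappa r>0$ is impossible for $\kappa>\kappa_E$.

For part 2, note that $p_0-h/4$ is continuous, non-negative and non-decreasing in $h$. It is positive at $h=0$ by (8). It vanishes for $h<-(\ln2)/a$, because by (7) no random tiling phase can then compete with the $p(2\times2)$ crystal. Its zero set is thus a half-line $h\le h_-$ with $h_-<0$. A maximizer with $\Theta>\frac14$ at some $h<h_-$ would make $p_0-h/4$ positive at $h_-$, so there is none. In the same way $p_0-h/3$ defines $h_+>0$.

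Between $h_-$ and $h_+$ neither crystal is a maximizer, so all phases have $r\ge r_0$. A limit of such phases as $h\to h_\pm$ is a maximizer with $r\ge r_0$. Some of its ergodic components are therefore random tiling phases, and (7) bounds the jump.

For part 3, equate the values of (4) for the phases that coexist at $h_\pm$. Since $r\le\frac14$, this gives

$$a\,|h_\pm|\le s-\kappa r\le\tfrac14(\kappa_E-\kappa).$$

Finally, take ergodic states with $s/r\to\kappa_E$. By (6) they eventually have $r\ge r_0(\kappa_E/2)$, so a limit state has $s\ge\kappa_Er>0$. It is a maximizer at $(\kappa_E,0)$, where $p_0=0$, and it has a random tiling component. This proves (C).

At positive temperature defects are present, and strips of rectangles can end on them. We show next that $T_E=\epsilon/\kappa_E$ nevertheless marks the upper end of region III for the Hamiltonian (1) itself.

> **(D)** Fix $0<\delta<\frac12$ and let $\epsilon$ be sufficiently small. For every $0<T\le(1-\delta)T_E$ there is a $\mu$ at which seven Gibbs states coexist, each agreeing with one of the crystals on all but a fraction $\delta$ of the sites. For $(1+\delta)T_E\le T\le T_E/\delta$ there is no $\mu$ at which invariant Gibbs states with $\Theta<\frac14+\frac a2$ and $\Theta>\frac13-\frac a2$ coexist, where $a=a(\delta\kappa_E)$.

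The second half follows from (4) and (C). At $\mu=\mu_0$, all invariant Gibbs states have $\frac14+\frac a2\le\Theta\le\frac13-\frac a2$ once $\epsilon$ is small. Monotonicity of the coverage in $\mu$ then excludes the coexistence in question.

For the first half we extend (B) to all densities. Given $\zeta>0$ and $W$ large, the number of $n'$-admissible patterns on $Q$ with at most $n$ empty rhombi is at most

$$7\exp(\kappa_En+\zeta n'). \tag{9}$$

For $n'\le\alpha W^2$ this follows from (B). For larger $n'$, let $Z_W$ be the sum over defect-free patterns on $Q$ with weight $e^{-\kappa_E}$ per empty rhombus. Pave the plane with independent boxes distributed according to these weights, and average over translations. As $W\to\infty$ one obtains a tiling state with $s-\kappa_Er\ge\limsup W^{-2}\ln Z_W$. Hence $Z_W\le e^{o(W^2)}$, which implies (9) for $n'>\alpha W^2$.

Divide the lattice into blocks $Q$ whose side $W$ is a multiple of 6, and let $|h|\le W^{-2}$. A block is *good* if the $3\times3$ array of blocks centered on it shows a single crystal, and *bad* otherwise. A contour $\Gamma$ is a connected component of bad blocks, corner contacts included, labeled by the adjacent crystals. Its weight $\rho(\Gamma)$ is the sum of the Boltzmann factors of all configurations on $\Gamma$ that have $\Gamma$ as their only contour. The weights of different contours factorize, because all terms of $A$, $B$ and $N_1$ vanish on good blocks.

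Let $Q^*$ be an array of $M$ blocks centered on $Q$ that contains the box $3\lambda Q$. Here $M$ does not depend on $W$. Put $\theta=\delta\kappa_E/4$ and $\zeta=2\theta/M$, so that $\kappa\ge\kappa_E+4\theta$.

Fix the numbers of empty rhombi and of defects in each block of $\Gamma$, and let $n$ and $d$ be their totals. At most $Md$ blocks have a defect in $Q^*$, and each of these carries at most $2^{W^2}$ patterns. To the other blocks we apply (9); their values of $n'$ add up to at most $Mn$. By (2), these configurations contribute at most

$$7^{|\Gamma|}\,e^{(\kappa_E+2\theta)n+MW^2d}\;e^{-\kappa n-Jd/T+|\Gamma|}\ \le\ (7e)^{|\Gamma|}\,e^{-2\theta(n+bWd)},$$

provided $J/T\ge MW^2+2\theta bW$. Here $|\Gamma|$ is the number of blocks of $\Gamma$.

By the first claim of (B), a bad block has a defect or at least $bW$ empty rhombi in $Q^*$. Thus $n+bWd\ge bW|\Gamma|/M$. We use half of the exponent for this bound and the other half to sum over the numbers that were fixed. The result is

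$$\rho(\Gamma)\le\Big[\,7e\,(1-e^{-\theta})^{-2}\,e^{-\theta bW/M}\Big]^{|\Gamma|}. \tag{10}$$

The bracket can be made arbitrarily small by choosing first $W$ large and then $\epsilon$, and hence $T$, small. Differentiation with respect to $hW^2$ costs at most a factor $|\Gamma|$.

We use Pirogov–Sinai theory in the following form [9]. Let a translation-invariant contour model on $\mathbb Z^2$ have finitely many labels $q$ and depend smoothly on a parameter. Suppose that the energies $E_q$ per site and their derivatives are bounded by 1, and that the weights and their derivatives are bounded by $e^{-\tau|\Gamma|}$. For large $\tau$ there are continuous functions $f_q=E_q+o(1)$. Each label that minimizes $f_q$ yields a Gibbs state in which a given site has label $q$ with probability $1-o(1)$, where $o(1)$ refers to $\tau\to\infty$.

In our case $E_q=-hW^2\Theta_q$, with $\Theta_q=\frac14$ or $\frac13$. As $hW^2$ runs from $-1$ to $1$, the minimum of $f_q$ passes from one kind of crystal to the other. At some value both kinds attain it. Lattice translations supply all seven states, and (D) is proved.

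By (4) and (C), the isotherms of (1) converge to curves with the jumps of regions I and II. This does not exclude that, for $T>0$, these jumps are rounded over an interval of width $o(T)$ in $\mu$. An arbitrarily weak further interaction suffices to make the triple point exact.

> **(E)** For all small $T$ one can choose $\epsilon=(\kappa_E+o(1))T$, $\mu=\mu_0+o(T)$ and a pair attraction $-\psi(x-y)c_xc_y$ beyond third neighbors, with the symmetry of the lattice and with $\sum_x\psi(x)=o(T)$, such that three ergodic Gibbs states coexist at temperature $T$. Two have coverages $\frac14+o(1)$ and $\frac13+o(1)$, with $p(2\times2)$ and $(\sqrt3\times\sqrt3)$ long-range order respectively. The third has $s\ge\frac a2$ and $\frac14+\frac a2\le\Theta\le\frac13-\frac a2$, where $a=a(\kappa_E)$.

We follow Israel's method and use his extension of the Bishop–Phelps theorem (Ref. [10], Chap. V). Let $\mathcal C$ be a closed convex cone of interactions, and let an invariant state $\bar\nu$ miss the variational maximum by at most $\eta^2$. Then there is a perturbation in $\mathcal C$ of norm at most $\eta$ with an equilibrium state $\nu$ that has the following property. For each $\Psi\in\mathcal C$, the energy per site of $\Psi$ in $\nu$ exceeds that in $\bar\nu$ by at most $\eta\|\Psi\|$.

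Let $\mathcal E$ be the set of maximizers of (4) at $(\kappa_E,0)$, and put $g(\Theta)=(\Theta-\frac14)(\frac13-\Theta)$. The ratio $g(\Theta)/r$ has a minimum $\gamma$ on the compact set $\mathcal E\cap\{r\ge r_0\}$. Since $g$ is concave, the minimum is attained by a random tiling phase $\nu^*$. The function

$$D=g(\Theta)-\gamma r$$

is non-negative on $\mathcal E$. By strict concavity, it vanishes only on states whose ergodic components all have the same coverage. By (7), such a state is one of the two crystals or a mixture of random tiling phases alone.

Let $\bar\nu$ give a small fixed weight $t$ to $\nu^*$ and the weight $(1-t)/2$ to each crystal. By (4), it misses $p_T(\kappa_E,0)$ by $o(1)$. Take for $\mathcal C$ the attractions in (E) together with all real multiples of $A$ and $N$, everything in units of $T$. The theorem yields Gibbs states $\nu_T$ whose $\Theta$ and $r$ tend to those of $\bar\nu$. After averaging over lattice rotations and reflections, they also satisfy

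$$\nu_T(c_0c_x)\ge\bar\nu(c_0c_x)-o(1)\qquad\text{uniformly in }|x|>2. \tag{11}$$

For a sublattice $L$, let $I_L(\nu)$ be the limiting average of $\nu(c_0c_x)$ over $x\in L$ in large discs. By the mean ergodic theorem, $I_L$ is the infimum of the mean squares of block averages over $L$. It is therefore affine and upper semicontinuous, and $I_{\mathbb T}=\Theta^2$ in an ergodic state.

Let $\pi_T$ be the ergodic decomposition of $\nu_T$. Averaging (11) over $\mathbb T$ gives $\int D\,d\pi_T\le o(1)$, because $D$ vanishes on the components of $\bar\nu$. Any limit $\pi$ of $\pi_T$ is carried by $\mathcal E$, and hence by the zero set of $D$. The mean of $r$ under $\pi$ is $t\,r(\nu^*)$, so the random tiling states have a positive mass of order $t$. The mean coverage then forces the mass $\frac12+O(t)$ on each crystal. For small $T$, the state $\nu_T$ thus has ergodic components close to each of the three kinds of state.

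A component of the third kind does at least as well as the crystals in the variational principle. It therefore has $s\ge\kappa_Er_0-o(1)$, and its coverage obeys (7) up to $o(1)$.

To obtain long-range order, average (11) over $L=2\mathbb T$. On the $p(2\times2)$ and the $(\sqrt3\times\sqrt3)$ crystal, $I_L$ equals $\frac14$ and $\frac19$. By semicontinuity, components close to the second crystal have $I_L\le\frac19+o(1)$. Some component close to the first must then have $I_L\ge\frac14-O(t)$, which exceeds $\Theta^2\approx\frac1{16}$. The same argument on the $(\sqrt3\times\sqrt3)$ sublattice, where the two values are $\frac1{16}$ and $\frac13$, completes the proof of (E).

It remains to evaluate (8). This step is not rigorous, and none of (A)–(E) depends on it. According to the Bethe ansatz solution of Widom and Kalugin [6,7], the dodecagonal square-triangle tiling has the entropy $\ln108-2\sqrt3\ln(2+\sqrt3)$ per vertex. Its tile densities obey $\rho_s=\rho_l=2r/\sqrt3$.

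Near this state the entropy per area is

$$\sigma_0-\tfrac12K_\mu({\rm tr}\,E)^2+\tfrac12K_\xi\det E,$$

where $E$ is the symmetric phason strain, $\sigma_0\approx0.129$, $K_\mu\approx0.46$ and $K_\xi\approx1.43$ [5–7,12]. The squares cover the fraction $\frac12(1-\det E)$ of the area. Since $2K_\mu>\sigma_0+\frac12K_\xi$, the entropy per square has a local maximum at $E=0$. If this maximum is global, which we have not proved, then

$$\kappa_E=\Big(1+\tfrac2{\sqrt3}\Big)\Big[\ln108-2\sqrt3\ln(2+\sqrt3)\Big]\approx0.2587,$$

and the eutectic point lies at

$$T_E\approx3.866\,(\varphi_2-2\varphi_3),\qquad \Theta_E=2-\sqrt3\approx0.268. \tag{12}$$

To summarize, the three coexistence regions and the eutectic point seen in the simulations of Ref. [1] can be derived in a lattice gas with three repulsive couplings, in the scaling limit about $\varphi_2=2\varphi_3$. The melt is a random tiling, and the eutectic temperature is the energy of a rectangle divided by the maximal entropy per rectangle. At positive temperature, region III extends asymptotically up to that temperature, and a weak tail produces exact three-phase coexistence.

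Some questions remain open. The tail in (E) is not explicit and may have infinite range. We have not shown that the random tiling phase is unique or free of long-range order, and we have not treated the tricritical points. For $\varphi_3=0$ we have established region III at low temperature, including its limits $\Theta=\frac14$ and $\frac13$, but the eutectic point of that model still rests on simulation.
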